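# A non-linear Fefferman–Graham theorem for null warped AdS₃ with propagating modes

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study solutions of three-dimensional Einstein–Proca theory that are asymptotic to null warped AdS₃. We extend the known non-linear Fefferman–Graham expansion of the pure-gauge modes to include both propagating modes, with arbitrary momentum along the null direction. The exponents are sums of momentum-dependent dimensions. The series converges for analytic data, and for a compact null direction it describes every solution that approaches the background at a power rate. When the propagating modes carry non-zero null momentum, the holographic stress tensor and the conserved charges equal those of an auxiliary AdS₃ metric. Both Virasoro algebras, with $c=3\ell/2G$, therefore survive at full non-linear level.

## 1 Introduction

A holographic dictionary begins with the general asymptotic solution of the bulk equations. Away from anti-de Sitter asymptotics this solution is rarely known. One of the simplest test cases is null warped AdS₃,

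$$ds^2=dt^2-\lambda^2e^{4t}du^2+2e^{2t}du\,dv,\qquad A=\lambda e^{2t}du, \tag{1.1}$$

whose boundary lies at $t\to\infty$. It is the three-dimensional Schrödinger spacetime [2], and it is also a model for the Kerr/CFT correspondence [3]. We set the radius $\ell=1$, and set $\lambda=1$ by a boost.

The benchmark is AdS₃, where every solution takes the form

$$d\hat s^2=\frac{d\rho^2}{4\rho^2}+\Big(\frac{\hat g^{(0)}_{ij}}{\rho}+\hat g^{(2)}_{ij}+\dots\Big)dx^idx^j . \tag{1.2}$$

The renormalized action varies by $\frac12\int\sqrt{-\hat g^{(0)}}\,T^{ij}\delta\hat g^{(0)}_{ij}$, where [4]

$$T_{ij}=\frac1{8\pi G}\big(\hat g^{(2)}_{ij}-\hat g^{(0)}_{ij}\,\mathrm{tr}\,\hat g^{(2)}\big),\qquad \nabla^iT_{ij}=0,\qquad T^i{}_i=\frac{R[\hat g^{(0)}]}{16\pi G}. \tag{1.3}$$

For a fixed flat boundary cylinder, the charges are finite, integrable and conserved, and they form two Virasoro algebras with $c=3/2G$ [5].

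Perturbations of (1.1) are of two kinds [6, 7]. The T-modes are diffeomorphisms. The X-modes propagate, and their falloff depends on the momentum $k$ along $v$. Guica [1] set the X-modes to zero and showed that $g_{\mu\nu}+A_\mu A_\nu$ is then an AdS₃ metric, with the same renormalized action. That paper left three questions open:

- What is the asymptotic solution when X-modes are present at non-linear level?
- What then replaces $g_{\mu\nu}+A_\mu A_\nu$ as the auxiliary metric?
- Does the stress tensor (1.3) still give the conserved charges?

Later work has answered them in part. The T-mode construction was extended to warped black strings in [8]. Compère, Guica and Rodriguez [9] obtained two Virasoro algebras in string theory truncations, with the propagating modes included at linearized level. Andrade, Keeler, Peach and Ross [10] derived a formal expansion for $v$-independent sources. Hartong and Rollier [11] solved several constrained sectors. For unconstrained $v$-dependence they found arbitrarily high powers of the logarithm and new free functions at every order, and they concluded that the Fefferman–Graham theorem breaks down. To our knowledge, the non-linear solution with general X-modes has not been constructed.

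We construct it here, with the sources of the X-modes switched off. The exponents are allowed to depend on $k$. A triangle inequality then shows that products of modes decay faster than the free modes of the same total momentum. There is one exception, in the stress tensor, and a change of variables removes it. This leads to a convergent expansion (Theorem 1), to its completeness (Theorem 2), and to the stress tensor and charges (Theorem 3).

Section 2 sets up the radial equations and lists the linearized modes. Section 3 builds the non-linear expansion. Section 4 treats the action and the charges, and Section 5 discusses what remains open.

## 2 Radial equations and linearized modes

The action is

$$S=\frac1{16\pi G}\int d^3x\sqrt{-g}\,\Big(R+2-\frac14F^2-2A^2\Big). \tag{2.1}$$

We split the Proca field into two self-dual fields, as in [12]. Define $B$ by $F_{\mu\nu}=2\epsilon_{\mu\nu\rho}B^\rho$, with $\epsilon_{tuv}=\sqrt{-g}$, and let $P=\frac12(A+B)$ and $N=\frac12(A-B)$. The field equations become

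$$(dP)_{\mu\nu}=2\epsilon_{\mu\nu\rho}P^\rho,\qquad (dN)_{\mu\nu}=-2\epsilon_{\mu\nu\rho}N^\rho,$$
$$\mathcal E_{\mu\nu}\equiv R_{\mu\nu}+2g_{\mu\nu}-4P_\mu P_\nu-4N_\mu N_\nu=0. \tag{2.2}$$

The background has $P=A$ and $N=0$.

In radial gauge, $ds^2=dt^2+\gamma_{ij}dx^idx^j$, let $w=\sqrt{-\gamma}$ and $K_{ij}=\frac12\dot\gamma_{ij}$. Let $\mathring K^i{}_j$ be the traceless part of $K^i{}_j$, and let $\varepsilon_{uv}=1$. The radial equations for the vectors are

$$\dot P_i=\partial_iP_t+2w\varepsilon_{ij}P^j,\qquad \partial_t(wP_t)=-\partial_i(wP^i), \tag{2.3}$$

and the same for $N$ with $\varepsilon\to-\varepsilon$. The equation $\mathcal E_{tt}=0$ reads

$$\dot K=2-K_{ij}K^{ij}-4P_t^2-4N_t^2 . \tag{2.4}$$

The traceless part of $\mathcal E_{ij}=0$ says that $\partial_t(w\mathring K^i{}_j)$ is the traceless part of $-4w(P^iP_j+N^iN_j)$. Introduce the symmetric tensors

$$s_{ij}=w\,\varepsilon_{ik}\mathring K^k{}_j,\qquad J_{ij}=s_{ij}+P_iP_j-N_iN_j . \tag{2.5}$$

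Using (2.3), the traceless equation takes the exact form

$$\dot J_{ij}=2P_{(i}\partial_{j)}P_t-2N_{(i}\partial_{j)}N_t . \tag{2.6}$$

For solutions that depend only on $t$, $J_{ij}$ is constant. It is then the analogue of the "super angular momentum" of [13].

Since $\gamma^{ij}s_{ij}=0$ and $\gamma^{uv}\neq0$, the component $s_{uv}$ is fixed algebraically, and only the $uu$ and $vv$ components of (2.6) are needed. These two equations, together with (2.3), (2.4) and $\dot\gamma_{ij}=2K_{ij}$, form our *evolution system*.

The remaining field equations are the constraints

$$\begin{aligned}
C_P&=\partial_uP_v-\partial_vP_u-2wP_t, \qquad C_N=\partial_uN_v-\partial_vN_u+2wN_t,\\
\mathcal M_i&=\nabla_jK^j{}_i-\partial_iK-4P_tP_i-4N_tN_i,\\
\mathcal H&=R[\gamma]-K^2+K_{ij}K^{ij}+2+4(P_t^2-P_iP^i+N_t^2-N_iN^i).
\end{aligned}\tag{2.7}$$

Equations (2.3) imply $\dot C_P=\dot C_N=0$. Once $C_P=C_N=0$, the matter stress tensor is conserved, and the Bianchi identity gives

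$$\partial_t(w\mathcal M_i)=0,\qquad \partial_t(w\mathcal H)=2\partial_i(w\mathcal M^i). \tag{2.8}$$

With $C_P=C_N=0$ we can also write

$$w\mathcal M_u=\partial_vJ_{uu}-\partial_us_{uv}-2P_u\partial_uP_v+2N_u\partial_uN_v-\tfrac w2\partial_uK-\tfrac w2\mathring K^{ij}\partial_u\gamma_{ij}. \tag{2.9}$$

We now pass to components in the frame $(dt,\,e^{2t}du,\,dv)$:

$$\begin{aligned}
&\gamma_{uu}=e^{4t}(h_1-1),\qquad \gamma_{uv}=e^{2t}(1+h_2),\qquad \gamma_{vv}=h_3,\\
&K=2+\kappa,\qquad J_{uu}=e^{4t}j_1,\qquad J_{vv}=j_2,\\
&P=(1+p_1)e^{2t}du+(p_2-p_1+\tfrac12h_3)\,dv+p_3\,dt,\\
&N=n_1e^{2t}du+(n_2-n_1)\,dv+n_3\,dt .
\end{aligned}\tag{2.10}$$

Collect the twelve unknowns in a vector $U$, which vanishes on the background, and let $D=e^{-2t}\partial_u$. The evolution system has the form

$$\dot U+\Lambda U=\mathcal R(U)\equiv Q_0(U)+Q_1(U)\,\partial_vU+Q_2(U)\,DU . \tag{2.11}$$

Here $\Lambda$ is a first-order operator in $\partial_v$ with constant coefficients. The $Q_a$ are analytic near $U=0$, with $Q_0=O(U^2)$ and $Q_1=O(U)$.

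To first order in $U$ we have

$$e^{-2t}w=1+h_2+\tfrac12h_3,\qquad e^{-2t}s_{uv}=-\tfrac12(h_3+j_2),$$
$$wP^u=p_2-p_1-\tfrac12h_3,\qquad e^{-2t}wP^v=1+p_2 .$$

The linearized system is then

$$\begin{aligned}
&\dot j_2=0,\qquad \dot h_3=2h_3-2j_2,\qquad \dot\kappa=-2\kappa-2j_2,\qquad \dot h_2=\kappa-h_3+j_2,\\
&\dot p_2=\partial_vp_3+j_2+Dp_3,\qquad \dot p_3=-2p_3-\partial_vp_2-D(p_2-p_1-\tfrac12h_3),\\
&\dot p_1=-2p_1+2p_2+Dp_3,\qquad \dot j_1=-4j_1+2Dp_3,\\
&\dot h_1=-2h_1-\kappa-j_2+2j_1-4p_1,\\
&\dot n_1=-2n_1-2n_2+Dn_3,\qquad \dot n_2=-4n_1+\partial_vn_3+Dn_3,\\
&\dot n_3=-2n_3-\partial_vn_2-D(n_2-n_1).
\end{aligned}\tag{2.12}$$

Setting $D=0$ and $\partial_v=ik$ gives the matrix $\Lambda(k)$. In the order written it is block triangular, and its off-diagonal blocks do not depend on $k$. Its diagonal blocks are Hermitian once $n_1$ is rescaled by $\sqrt2$. We call its eigenvalues *exponents*. They are:

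| block | $j_2,\ h_2$ | $h_3$ | $\kappa,\ p_1,\ h_1$ | $j_1$ | $(p_2,p_3)$ | $(n_1,n_2,n_3)$ |
|---|---|---|---|---|---|---|
| exponents | $0$ | $-2$ | $2$ | $4$ | $\Delta,\ 2-\Delta$ | $2,\ \tilde\Delta,\ 2-\tilde\Delta$ |

Here

$$\Delta(k)=1+\sqrt{1+k^2},\qquad \tilde\Delta(k)=1+\sqrt{9+k^2}, \tag{2.13}$$

in agreement with [6, 7]. At $D=0$ the linearized constraints are

$$\partial_vp_1+2p_3=0,\qquad \partial_vn_1-2n_3=0,\qquad \partial_vj_1=0,\qquad \partial_v(\kappa+j_2)=0,$$
$$\partial_v^2h_1-2\kappa+2j_2+8(p_1-p_2)=0 . \tag{2.14}$$

A decaying solution of $\dot U+\Lambda U=0$ has $j_2=h_3=0$. For $k\ne0$, the five constraints remove the five positive exponents that do not depend on $k$. For $k=0$, decay gives $p_2=0$, and the constraints give $p_3=n_3=0$ and $\kappa=4p_1$. The decaying solutions that satisfy (2.14) are therefore spanned by

$$\begin{aligned}
(h_1,p_1,p_2,p_3)&=\Big(1,\ \tfrac{\Delta-2}{4},\ -\tfrac{(\Delta-2)^2}{8},\ -\tfrac{ik(\Delta-2)}{8}\Big)\,X\,e^{ikv-\Delta t},\\
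(n_1,n_2,n_3)&=\Big(1,\ \tfrac{\tilde\Delta-2}{2},\ \tfrac{ik}{2}\Big)\,\tilde X\,e^{ikv-\tilde\Delta t},\\
(h_1,h_2,\kappa,p_1)&=(-8t,\,-2,\,4,\,1)\,\psi\, e^{-2t},\\
(h_1,j_1)&=(1,\,-1)\,L\,e^{-4t}.
\end{aligned}\tag{2.15}$$

Components not listed vanish, and all four amplitudes are arbitrary functions of $u$. The first two families are the X-modes. At $k=0$ the first is the diffeomorphism $v\to v+f(u)$, and $\psi$ takes its place as the physical mode. The function $L$ will be the left-moving stress tensor.

## 3 Asymptotic expansion of the general solution

Our data are real functions $L(u)$ and $\psi(u)$, and complex measures $X(u,dk)$ and $\tilde X(u,dk)$ on the $k$-line that go to their conjugates under $k\to-k$. Using measures lets us treat compact and non-compact $v$ together.

We call the data *analytic* near $u_0$ if $L$ and $\psi$ are analytic there, and the Taylor coefficients of the measures in $u-u_0$ satisfy

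$$\sum_n r^n\int e^{-t_0|k|}\big(|X_n|+|\tilde X_n|\big)(dk)<\infty\quad\text{for some } r,t_0>0. \tag{3.1}$$

No smallness is assumed.

**The recursion.** Assign degree one to $X$, $\tilde X$, $\psi$ and $D$, and degree two to $L$. We look for a series

$$U=\sum_{d\ge1}U^{(d)},\qquad U^{(d)}=\sum_{p=0}^{d}t^p\int e^{ikv-Et}\,\mu^{(d)}_p(u;dk\,dE), \tag{3.2}$$

in which $U^{(1)}$ is the superposition of the first three lines of (2.15). At degree $d$, equation (2.11) has a source $\mathcal R^{(d)}$ built from terms of lower degree.

We claim that the measures of degree $d$ are supported where

$$E\ \ge\ d+\sqrt{d^2+k^2}, \tag{3.3}$$

and that those of the $n_a$ are supported where

$$E\ \ge\ d+\sqrt{(d+2)^2+k^2}. \tag{3.4}$$

Both bounds hold for $d=1$. In a product, the values of $d$, $k$ and $E$ add, so the triangle inequality in the plane preserves (3.3). A factor of $D$ counts as $(d,k,E)=(1,0,2)$. The equations for $N$ are linear and homogeneous in $N$, so each term in their source contains exactly one factor $n_a$. This preserves (3.4).

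Compare these bounds with the table of exponents. For $d\ge3$, $E$ exceeds every exponent of the relevant block by at least $d-1$. The diagonal blocks are Hermitian and the off-diagonal blocks are constant. Hence, on the support of the source,

$$\|(E-\Lambda(k))^{-1}\|\le C/d, \tag{3.5}$$

with $C$ independent of $k$, $E$ and $d$. A source $f(t)e^{ikv-Et}$ with $f$ polynomial then produces the term

$$-e^{ikv-Et}\sum_{q\ge0}(E-\Lambda(k))^{-q-1}\,\partial_t^qf(t). \tag{3.6}$$

This has the same $k$, the same $E$ and no higher power of $t$, which completes the induction.

For $d=2$ the same argument covers every block except $j_1$. Its exponent, 4, is reached when all momenta vanish. However, by (2.6), every non-linear term in the $j_1$ equation carries a factor of $D$, and so has degree at least three. The degree-two equation is simply $\dot j_1^{(2)}+4j_1^{(2)}=2Dp_3^{(1)}$. By (2.15) it is solved by

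$$j_1^{(2)}=\tfrac14D\,\partial_vh_1^{(1)}-L(u)\,e^{-4t}. \tag{3.7}$$

This contains no small denominator. All $U^{(d)}$ are now defined, and $U^{(d)}=O(t^de^{-2dt})$. Powers of $t$ arise only from $\psi$.

**The constraints.** The identities $\dot C_P=\dot C_N=0$ and (2.8) hold degree by degree.

At degree $d$, the quantities $C_P$, $C_N$, $w\mathcal M_v$ and $w\mathcal H$ are $e^{2t}\,O(t^de^{-2dt})$. If such a quantity is independent of $t$, it vanishes for $d\ge2$. For $d=1$ it vanishes by (2.14). This disposes first of $C_P$ and $C_N$, and then of $\mathcal M_v$.

The quantity $w\mathcal M_u$ is $e^{4t}\,O(t^de^{-2dt})$, so it vanishes for $d\ge3$. For $d\le2$, equation (2.9) reduces to

$$e^{-4t}w\mathcal M_u=\partial_vj_1+D\big(2p_1-2p_2+\tfrac12(j_2-\kappa)\big).$$

This is zero at degree one. At degree two, by (3.7), it is $\frac14D$ acting on the last constraint in (2.14), so it is zero again. Finally, $\mathcal M_i=0$ makes $w\mathcal H$ independent of $t$, and hence zero.

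**Convergence.** We use the classical method of majorants. For the AdS analogue of the result, see [14].

Fix a large $t_1$. For a function $f$ of the form (3.2), let $\mu_{p,n}$ be the Taylor coefficients of its measures in $u-u_0$, and define the power series

$$[f](z)=\sum_{p,n}t_1^p\,z^n\int e^{-E(t_1-z)}\,|\mu_{p,n}| .$$

Write $\ll$ for inequality of all Taylor coefficients. Since $|k|\le E$ on the supports,

$$[fg]\ll[f][g],\qquad [\partial_vf]\ll\partial_z[f],\qquad [Df]\ll e^{2z}\partial_z[f].$$

Differentiating a polynomial in $t$ of degree at most $d$ multiplies this norm by at most $d/t_1$. For $t_1\ge2C$, equations (3.5) and (3.6) therefore give

$$[U^{(d)}]\ll\frac{2C}{d}\,[\mathcal R^{(d)}],\qquad d\ge3.$$

Let $W_d=[U^{(d)}]$ and $W=\sum_d\tau^dW_d$. For $t_1\ge t_0+2$, the series $W_1$ and $W_2$ converge near $z=0$, by (3.1) and (3.7). The structure of (2.11) shows that, for some constant $C'$ and all $d\ge3$, $d\,W_d$ is majorized by the coefficient of $\tau^d$ in

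$$C'e^{2z}\,\frac{W^2+(\tau+W)\,\partial_zW}{1-C'W}.$$

By induction on $d$ it follows that $W\ll\tau Z$, where $Z$ solves

$$\partial_\tau Z=W_2(z)+C'e^{2z}\,\frac{Z^2+(1+Z)\,\partial_zZ}{1-C'\tau Z},\qquad Z(0,z)=W_1(z). \tag{3.8}$$

By the Cauchy–Kovalevskaya theorem, $Z$ is analytic near the origin. Hence $\sum_d\tau_0^dW_d(z_0)<\infty$ for some $\tau_0,z_0>0$.

Now take $t\ge t_1$, and complex $u,v$ with $|u-u_0|\le z_0$ and $|\mathrm{Im}\,v|\le z_0$. Since $E\ge2d$,

$$|U^{(d)}|\le W_d(z_0)\Big(\frac t{t_1}\,e^{-2(t-t_1)}\Big)^d. \tag{3.9}$$

The series thus converges absolutely and uniformly for large $t$. Cauchy's estimates control the $u$ and $v$ derivatives, and (2.11) then controls the $t$ derivatives. The sum solves the evolution system and the constraints.

**Completeness.** Let $v$ be periodic. Consider any smooth solution whose frame components differ from (1.1) by $O(e^{-\epsilon t})$, together with all their coordinate derivatives, locally uniformly in $u$. We may take $0<\epsilon<1$.

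We first reach radial gauge. Write the geodesic equation in Hamiltonian form, with parameter $s$ and momenta $\pi_\mu$. The variables $(u-u_0,\ v-v_0,\ t-s,\ \pi_u,\ \pi_v,\ \pi_t-1)$ obey a system with nilpotent linear part and forcing $O(e^{-\epsilon s})$. Integration from $s=\infty$ is a contraction at large $s$. It gives a unique solution that is $O(e^{-\epsilon s})$, together with its derivatives in $s$, $u_0$ and $v_0$.

The equation for $u$ carries an extra factor $e^{-2t}$, so $u-u_0=O(e^{-(2+\epsilon)s})$. The quantities $g(\partial_s,\partial_s)-1$, $g(\partial_s,\partial_{u_0})$ and $g(\partial_s,\partial_{v_0})$ are constant along the geodesics and vanish at infinity. Thus $(s,u_0,v_0)$ are radial-gauge coordinates with the same falloff. We rename them $(t,u,v)$.

Let $\mathcal O_a$ denote the functions that are $O(e^{-at})$ with all their $u$ and $v$ derivatives. Suppose that $V\in\mathcal O_a$ and $\dot V+\Lambda V\in\mathcal O_b$, where $0<a<b$ and $b$ is not an exponent. Then

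$$V=V_0+\mathcal O_b,\qquad \dot V_0+\Lambda V_0=0, \tag{3.10}$$

where $V_0$ contains only the finitely many exponents in $[a,b)$.

To prove this, go down the triangular system, expanding each block in its orthonormal eigenbasis. A component with exponent $\delta$ obeys $\dot y+\delta y=f_0+f$. Here $f\in\mathcal O_b$, and $f_0$ is a finite sum of exponentials times polynomials coming from earlier blocks, which we integrate exactly. We integrate $f$ from infinity if $\delta<b$, and from a fixed value of $t$ if $\delta>b$. Either choice costs a factor $|\delta-b|^{-1}$. This is bounded uniformly in $k$, because $k$ is discrete and the exponents do not accumulate.

Now suppose that data have been found whose series $U'$, truncated at high order, satisfies $V=U-U'\in\mathcal O_a$. This holds initially with zero data and $a=\epsilon$. Choose $b\in(a+\epsilon/2,\ a+\epsilon)$ that is not an exponent.

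Both $U$ and $U'$ lie in $\mathcal O_\epsilon$, and $D$ gains a factor $e^{-2t}$. Hence $\dot V+\Lambda V$ lies in $\mathcal O_b$, and so do the constraints (2.14) evaluated on $V$. We may apply (3.10). The resulting $V_0$ satisfies (2.14) exactly, since its exponents are below $b$. It is therefore a finite combination of the modes (2.15).

Add these amplitudes to the data. This changes $U'$ by $V_0$, plus terms with $E\ge a+2$. The new difference lies in $\mathcal O_b$, and we can iterate. The data are unique, because two different sets would differ in $U$ at their lowest exponent of disagreement.

**Adding the T-modes.** When only $L$ is non-zero the series terminates:

$$g=\hat g_L-A\otimes A,\qquad \hat g_L=dt^2+2e^{2t}du\,dv+L(u)\,du^2,\qquad A=e^{2t}du . \tag{3.11}$$

The metric $\hat g_L$ is locally AdS₃. Every AdS₃ metric (1.2) is locally of the form $\varphi^*\hat g_L$, for a diffeomorphism $\varphi$ that is smooth up to the boundary. Indeed, a Weyl transformation makes $\hat g^{(0)}$ flat, and a conformal transformation then removes $T_{vv}$.

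Writing $\Phi[X,\tilde X,\psi,L]$ for the solution built above, we set

$$(g,A)=\varphi^*\Phi[X,\tilde X,\psi,L],\qquad \hat g=\varphi^*\hat g_L . \tag{3.12}$$

Without X-modes, this is the solution of [1]. With X-modes, $\hat g$ is still exactly AdS₃, but it no longer equals $g+A\otimes A$. By (2.15), the $uu$ component of the latter contains $\frac\Delta2Xe^{ikv+(4-\Delta)t}$, which violates Brown–Henneaux falloff for $0<k^2<8$.

We summarize the results of this section.

**Theorem 1.** *For all data analytic in the sense of (3.1), the series (3.2) converges absolutely, with all derivatives, for large $t$, $u$ near $u_0$ and all real $v$. Its sum solves the Einstein–Proca equations. Through (3.12), it can be combined locally with any auxiliary AdS₃ metric (1.2).*

**Theorem 2.** *Let $v$ be periodic. Every smooth solution whose frame components approach (1.1) as $O(e^{-\epsilon t})$ for some $\epsilon>0$, with all derivatives, can be put in radial gauge. In that gauge it is asymptotic to all orders to the series (3.2), for unique smooth data $X_k(u)$, $\tilde X_k(u)$, $\psi(u)$ and $L(u)$.*

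This does not contradict [11], where the exponents are independent of $k$. Expanding $e^{ikv-\Delta(k)t}$ in powers of $k$ produces arbitrarily high powers of $t$, which is the logarithm of the usual radial coordinate.

## 4 The holographic stress tensor

In this section we take analytic data with $\psi=0$, and we assume that $X$ has no atom at $k=0$. Dominated convergence, together with (3.7) and (3.9), gives

$$U=o(e^{-2t}),\qquad J_{uu}=-L+\tfrac14\partial_u\partial_v\big(e^{2t}h_1^{(1)}\big)+O(t^3e^{-2t})\ \longrightarrow\ -L . \tag{4.1}$$

The same statements hold for all derivatives. They also hold for variations of the data, by Cauchy's estimate in a parameter multiplying the variation.

We use the covariant phase space formalism [15]. The Lagrangian form $\mathbf L$ has a presymplectic potential $\Theta$. On shell,

$$\Theta(\mathcal L_\xi\Phi)=i_\xi\mathbf L+dQ_\xi,\qquad Q_\xi=-\frac{1}{16\pi G}\,\epsilon_{\mu\nu\rho}\Big(\nabla^\mu\xi^\nu+\tfrac12F^{\mu\nu}\,\xi\!\cdot\!A\Big)dx^\rho. \tag{4.2}$$

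Hats denote the corresponding objects for $\hat g$ in pure gravity. In radial gauge, (4.2) and the identity $A_uB_u=P_u^2-N_u^2$ give

$$(Q_{\partial_u})_u=\frac{J_{uu}}{8\pi G}. \tag{4.3}$$

**The T-mode sector.** We need two boundary terms, which we fix by considering $X=\tilde X=0$. There $g$ and $\hat g$ have the same volume form, $\mathbf L=\hat{\mathbf L}$, and $A^\mu$ is a null Killing vector of $\hat g$.

The first term corrects the symplectic potential. This device is due to [9], and we rederive it for the action (2.1). Let $\alpha=\xi\cdot A$ and $\hat c^\mu=\epsilon^{\mu\nu\rho}\partial_\nu\hat\xi_\rho$, and define the cross product with $\epsilon_{\mu\nu\rho}$. Substituting $\xi_\mu=\hat\xi_\mu-\alpha A_\mu$ into (4.2) gives

$$16\pi G\,(Q_\xi-\hat Q_\xi)=d\alpha\times A+(A\cdot\hat c)\,A .$$

Cartan's formula and the Killing property give $d\alpha=[A,\xi]-A\times\hat c$. In Lorentzian signature, $(A\times\hat c)\times A=(A\cdot\hat c)A$. Hence

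$$Q_\xi-\hat Q_\xi=\mathbf Y(\mathcal L_\xi\Phi),\qquad \mathbf Y(\delta\Phi)=\frac1{16\pi G}\,\epsilon_{\rho\mu\nu}A^\mu\,\delta(A^\nu)\,dx^\rho . \tag{4.4}$$

For all solutions we now define

$$\Theta'=\Theta-d\mathbf Y,\qquad Q'_\xi=Q_\xi-\mathbf Y(\mathcal L_\xi\Phi),\qquad \mathbf k_\xi=\delta Q'_\xi-i_\xi\Theta', \tag{4.5}$$

where $\xi$ is held fixed under $\delta$. In the T-mode sector every variation is locally a diffeomorphism. There $\Theta'=\hat\Theta$ and $\mathbf k_\xi=\hat{\mathbf k}_\xi$.

The second term is the boundary action on the cutoff surface $\eta=\text{const}$, where $\eta=-\frac12\ln\rho$ is the radial coordinate of $\hat g$. Let $\nu$ be the outward unit normal, and let $\gamma$ and $K=\nabla\cdot\nu$ now refer to this surface. Let $\beta=\nu\cdot B=\frac12\varepsilon^{ij}\partial_iA_j/\sqrt{-\gamma}$, with $\varepsilon^{uv}=1$. We take

$$\mathbf b=\frac{\sqrt{-\gamma}\,d^2x}{8\pi G}\Big(K-\sqrt{1-\beta^2}-\frac{\gamma^{ij}A_i\,\partial_j\beta}{1-\beta^2}\Big). \tag{4.6}$$

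These are the counterterms of [1], rewritten in terms of $\beta$ so that they remain smooth when $A^2\ne0$.

In the T-mode sector,

$$\beta=\frac{A_\eta}{\sqrt{1+A_\eta^2}},\qquad \nu^\mu=\sqrt{1-\beta^2}\,\delta^\mu_\eta+\beta A^\mu,\qquad \sqrt{-\hat\gamma}=\sqrt{1-\beta^2}\,\sqrt{-\gamma}.$$

Taking the divergence of $\nu$ gives $K=\sqrt{1-\beta^2}\,\hat K+\gamma^{ij}A_i\partial_j\beta/(1-\beta^2)$. Thus $\mathbf b$ equals the AdS₃ boundary term $\sqrt{-\hat\gamma}\,(\hat K-1)\,d^2x/8\pi G$. The logarithmic counterterm of AdS₃ is topological, and it plays no role below.

**The contribution of the X-modes.** By the *X-part* of a quantity we mean its value minus its value at $X=\tilde X=0$, with the same $L$ and $\varphi$. We work in the coordinates $(t,u,v)$, over a compact region of the boundary.

Call a tensor *regular* if its frame components are bounded together with all their coordinate derivatives. Call it *small* if these are all $o(e^{-2t})$. Call a vector field *admissible* if it equals $f(u)\partial_u$ plus a regular field. We use three facts.

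1. The connection has regular frame components. By (4.1), any smooth local covariant expression in the fields and in regular tensors therefore has a small X-part.
2. The coordinate components of a small differential form tend to zero, since each term contains at most one factor $e^{2t}du$.
3. The Lie derivative along an admissible field preserves regularity and smallness, because $\mathcal L_{f\partial_u}(e^{2t}du)=f'e^{2t}du$. Admissible fields also close under the bracket.

The key step is to show that, for admissible $\xi$, the X-part of $Q'_\xi$ tends to zero with all its derivatives. Since $df\otimes\partial_u$ is regular, $Q'_\xi$ equals $fQ_{\partial_u}$ plus an expression covered by facts 1 and 2. Fact 1 also applies to $e^{-2t}Q_{\partial_u}$, which handles the $dt$ and $dv$ components of $Q_{\partial_u}$. Power counting does not control the $du$ component. But by (4.3) that component is $J_{uu}/8\pi G$, and its X-part tends to zero by (4.1).

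A general variation of (3.12) has the form

$$\delta\Phi=\delta_{\rm data}\Phi+\mathcal L_\zeta\Phi ,$$

where the components of $\zeta$ are smooth functions of $(u,v,e^{-2t})$. Wherever $\delta\hat g^{(0)}=0$, the boundary value of $\zeta$ is a conformal Killing vector. There $\partial_v\zeta^u=0$ on the boundary, so $\zeta$ is admissible.

*Charges.* Let $\xi$ and $\zeta$ be admissible. Then $\delta\Phi$ is regular, so $\Theta'$ and the symplectic current have small X-parts. The X-part of $i_\xi\Theta'$ therefore tends to zero. By covariance,

$$\delta Q'_\xi=\delta_{\rm data}Q'_\xi+\mathcal L_\zeta Q'_\xi-Q'_{[\zeta,\xi]},$$

and the X-part of each term tends to zero by the key step. Hence

$$\mathbf k_\xi-\hat{\mathbf k}_\xi\longrightarrow0 \tag{4.7}$$

at the boundary. The symplectic flux likewise tends to its AdS₃ value.

*Action.* Let $\Sigma$ be a compact boundary region, and let $\delta\hat g^{(0)}$ be arbitrary except that it vanishes near $\partial\Sigma$. The cutoff surface over $\Sigma$ contributes $\int_\Sigma(\Theta'+\delta\mathbf b)$ to the variation of the renormalized action.

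The function $\eta-t$ is smooth in $(u,v,e^{-2t})$. So $\nu$ is regular, $|\beta|$ stays away from 1, and fact 1 applies to $\mathbf b$. Split $\zeta=\zeta_\parallel+\zeta_\perp$, with $\zeta_\parallel$ tangent to the cutoff surfaces and $\zeta_\perp\propto\partial_t$. Then $\zeta_\perp$ is regular.

The variations $\delta_{\rm data}\Phi$ and $\mathcal L_{\zeta_\perp}\Phi$ are regular, so their contributions have small X-parts. By (4.2), $\zeta_\parallel$ contributes the exact form $d(Q'_{\zeta_\parallel}+i_{\zeta_\parallel}\mathbf b)$. This integrates to a term on $\partial\Sigma$, where $\zeta_\parallel$ is admissible, so its X-part also tends to zero. What remains is the AdS₃ result.

We have thus proved the following.

**Theorem 3.** *Consider the solutions (3.12) with analytic data, with $\psi=0$, and with no atom of $X$ at $k=0$. Use the boundary terms (4.4) and (4.6).*

*(i) For all variations in this family with $\delta\hat g^{(0)}$ supported inside $\Sigma$,*

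$$\lim_{\eta\to\infty}\int_\Sigma(\Theta'+\delta\mathbf b)=\frac12\int_\Sigma d^2x\sqrt{-\hat g^{(0)}}\;T^{ij}\,\delta\hat g^{(0)}_{ij},$$

*where $T_{ij}$ is the stress tensor (1.3) of $\hat g$.*

*(ii) At fixed $\hat g^{(0)}$, the symplectic flux and the charges of all Brown–Henneaux vector fields of $\hat g$ equal those of pure AdS₃ gravity.*

To obtain a phase space on the cylinder, choose data invariant under $(u,v)\to(u+2\pi,v+2\pi)$. An example is $X\propto e^{i(n-k_0)u}\delta(k-k_0)$ plus its conjugate, with integer $n$ and real $k_0\neq0$. The recursion commutes with translations, so the solution is invariant too.

Let $\varphi$ range over the Brown–Henneaux diffeomorphisms of this cylinder. By (ii) and [5], the charges are finite, integrable and conserved, and they are the Brown–York integrals of $T_{ij}$. Their Poisson brackets are given by $\oint\mathbf k_\xi(\mathcal L_\zeta\Phi)$, which also equals its AdS₃ value. Restoring $\ell$, they form two commuting Virasoro algebras with

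$$c_L=c_R=\frac{3\ell}{2G}.$$

## 5 Discussion

We have extended the expansion and the stress tensor of [1] to non-linear solutions with propagating modes. This also carries the two-Virasoro statement of [9] beyond linear order, in the Einstein–Proca theory. The X-modes alter the bulk fields at orders far larger than the stress tensor term. Nevertheless, in radial gauge, $T_{uu}=-\lim J_{uu}/8\pi G$ can be read off from a single local combination of those fields.

The results have definite limits. Like the usual Fefferman–Graham theorem, they concern a neighbourhood of the boundary, and say nothing about regularity in the interior. Convergence requires analyticity in $u$, and completeness has been proved only for periodic $v$. The zero-momentum mode $\psi$ is covered by Theorems 1 and 2, but not by Theorem 3.

We have also kept the X-mode sources at zero. The sources with negative exponent grow towards the boundary and destroy the asymptotics. The marginal one, with $k=0$ and exponent zero, is more interesting. For solutions depending only on $t$, equation (2.6) makes $J_{vv}$ constant, whereas $J_{vv}\to0$ in our class. Such solutions with $J_{vv}\neq0$, as one expects at non-zero right-moving temperature, therefore need a different expansion. Correspondingly, our right-moving Virasoro algebra acts on the orbit of $T_{vv}=0$.

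Finally, Theorem 3 uses the dictionary of [1, 9], in which only $\hat g^{(0)}$ is held fixed. The right-moving transformations change the leading coefficient of $A$. If that coefficient is instead treated as a fixed source, as in [7], only the left-moving algebra is expected to remain. Choosing between the two dictionaries requires input from the dual theory.
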